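\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\dmr}{\mathfrak{dmr}_0}
\newcommand{\krv}{\mathfrak{krv}_2}
\newcommand{\sder}{\mathfrak{sder}_2}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\pt}{\mathrm{pent}}
\newcommand{\sd}{\mathrm{sd}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Gaudin derivations and the Kashiwara--Vergne relations modulo a prime}
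\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Grothendieck--Teichm\"uller, double shuffle and Kashiwara--Vergne Lie
algebras are conjectured to coincide. Ren described the last two by Brunnian
quotients of the pentagon defect, and defined an infinite tower of stronger
Kashiwara--Vergne relations. The first was recently determined by counting the
solutions of its equations modulo $2$.

We show that the Alekseev--Torossian conjecture is false in every positive
characteristic, and that passing to a higher level of Ren's tower does not
repair it. For every prime $p$ and every $k$, in all large weights, we
construct symmetric divergence-free solutions of the $k$-th Kashiwara--Vergne
relation over $\F_p$ that violate the double shuffle relation and do not lift
to characteristic zero. They exceed the conjectured dimension by a positive
proportion. We also construct solutions that are not symmetric. The
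construction comes from $p$-th powers of Gaudin Hamiltonians. The conjecture in
characteristic zero is not decided here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Over a field of characteristic zero there are injections
\[
 \grt\lhook\joinrel\longrightarrow\dmr\lhook\joinrel\longrightarrow\krv
\]
from Drinfeld's Grothendieck--Teichm\"uller Lie algebra \cite{Drinfeld} to
Racinet's double shuffle Lie algebra \cite{Racinet}, and from there to the
Kashiwara--Vergne Lie algebra \cite{AT}. The first is due to Furusho
\cite{Furusho}, the second to Schneps \cite{Schneps} and Enriquez--Furusho
\cite{EF}. Alekseev and Torossian \cite{AT} embedded $\grt$ directly in $\krv$
and conjectured that the embedding is onto in weights at least two. This has
been confirmed by computer up to weight $29$ \cite{NW}.

The smallest of the three is now known. It is free on one generator in each odd
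weight $\ge3$. We write $d_n$ for its dimension in weight $n$, so that
\[
 d_n\sim\rho^n/n,\qquad \rho^3=\rho+1,\quad\rho>1 .
\]
The lower bound is Brown's theorem \cite{Brown}. The upper bound was proved by
OpenAI \cite{OAI}; see also \cite{Willwacher,ES,Hirose}. Its starting point is
that an integral linear system has at least as many independent solutions over
$\F_2$ as over $\Q$, and for the equations of $\grt$ the two numbers turn out to
be equal. The Kashiwara--Vergne equations are also integral, so it is natural to
try the same approach to the Alekseev--Torossian conjecture. In this paper we
show that the corresponding equality fails for every prime.

We work in the framework of Ren \cite{Ren}, which makes sense over any
commutative ring $R$. Let $L=\mathbb L_R(x,y)$. Let $\sder(R)$ be the Lie
algebra of pairs $u=(a,b)\in L^{\ge2}\times L^{\ge2}$ with $[x,a]+[y,b]=0$,
graded by the degree of $a$ and $b$, which we call the weight. The pair is
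\emph{symmetric} if $a(x,y)=b(y,x)$. Its \emph{pentagon defect} is
\[
 P(u)=\pt\bigl(b(t_{13},t_{23})\bigr)\in\mathbb L_R(t_{14},t_{24},t_{34});
\]
the formula is recalled in Section~2. In this free Lie algebra let $J$ be the
ideal generated by $t_{34}$, and let $I$ be its intersection with the ideal
generated by $t_{24}$. These are the Brunnian Lie algebras
$\mathfrak{brun}_{2,2}(D)$ and $\mathfrak{brun}_{1,3}(D)$ of \cite{Ren}. With
$\Gamma_\bullet$ the lower central series, Ren's $k$-th Kashiwara--Vergne
relation and his first double shuffle relation are
\[
 (\mathrm{KV}_k)\quad P(u)\in\Gamma_{k+1}J,
 \qquad\qquad
 (\mathrm{DS})\quad P(u)\in[I,I].
\]
In characteristic zero he proves that $(\mathrm{DS})$ is equivalent to
$b(-x-y,y)\in\dmr$, and that a symmetric $u$ lies in $\krv$ exactly when it
satisfies $(\mathrm{KV}_1)$. These results build on \cite{Kuno,HR}; a related
description of $\krv$ by stuffle relations is given in \cite{KM}. The inclusion
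of double shuffle in Kashiwara--Vergne then comes from $I\subset J$. We use
$(\mathrm{DS})$ as the meaning of the double shuffle relation in every
characteristic.

The Lie algebra $\krv$ consists of the pairs whose divergence has the form
$|f(x+y)-f(x)-f(y)|$. We only need pairs of divergence zero, so no choice about
the denominators of $f$ arises. For $k\ge1$ put
\[
 \kk_k(R)=\{u\in\sder(R):\ \dv(u)=0,\ \ P(u)\in\Gamma_{k+1}J\},
\]
and let $\kk_k^\sym(R)$ be the symmetric part. Thus
\[
 \krv(R)\supset\kk_1(R)\supset\kk_2(R)\supset\cdots .
\]
Over a field, $\kk_1$ is the whole divergence-free part of $\krv$
(Corollary~\ref{cor:inv}). Over $\Q$, every $\kk_k^\sym$ contains the image of
$[\grt,\grt]$, and the Alekseev--Torossian conjecture implies that all these
spaces are equal. Our main result is the following.

\begin{Th}[Theorem~\ref{th:main}]\label{th:intro-main}
Let $p$ be a prime, and let $j>1$ and $q>3j$ be powers of $p$. For $1\le k<j$
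and every $n$, the space $\kk_k(\F_p)_{n+q}$ contains a subspace of dimension
$\dim\kk_k(\Q)_n$ in which no nonzero element
\begin{enumerate}
 \item satisfies $(\mathrm{DS})$, or
 \item satisfies $(\mathrm{KV}_j)$, or
 \item is the reduction of an integral element of $\krv(\Q)$.
\end{enumerate}
The same holds with $\kk_k^\sym$ in place of $\kk_k$.
\end{Th}

\begin{Cor}[Section~\ref{sec:cons}]\label{cor:intro}
Let $p,j,q,k$ be as above.
\begin{enumerate}
 \item In weight $q+8$ and in every weight $\ge q+10$, the space
 $\kk^\sym_k(\F_p)$ contains elements that satisfy neither the double shuffle
 relation nor the pentagon equation.
 \item The bound obtained by reduction modulo $p$ is not sharp:
 \[
  \dim\kk_k(\F_p)_n\ge\dim\kk_k(\Q)_n+\dim\kk_k(\Q)_{n-q},
  \qquad
  \liminf_{n\to\infty}\frac{\dim\kk_k^\sym(\F_p)_n}{d_n}\ge1+\rho^{-q}.
 \]
 \item The tower does not stabilize over $\F_p$: one has
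 $\kk^\sym_{j-1}(\F_p)\ne\kk^\sym_j(\F_p)$ for every power $j>1$ of $p$.
 \item In the weights listed in \textup{(1)}, $\kk_k(\F_p)$ contains elements
 that are not symmetric.
\end{enumerate}
\end{Cor}

For $p=2$ one can take $j=2$ and $q=8$. So $\krv^\sym(\F_2)$ is not contained in
the space of solutions of the pentagon equation, in weight $16$ and in all
weights $\ge18$. Part (4) gives a negative answer, in positive characteristic,
to the question in \cite[Remark~8.10]{AT} whether $\krv=\krv^\sym$. There is
also a consequence over $\Z$: the cokernel of the divergence has exponentially
large $p$-torsion for every prime $p$ (Corollary~\ref{cor:torsion}).

The new solutions come from an explicit family. Let $q$ be a power of $p$, and
let $s_i$ be the sum of all words of length $q$ with exactly $i$ letters $y$.
For $0<e<e'<q$ put
\begin{equation}\label{eq:V}
 V_{e,e'}=\Bigl(\sum_{e<i\le e'}s_i,\ \sum_{e\le i<e'}s_i\Bigr).
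\end{equation}
Its components lie in the free restricted Lie algebra on $x,y$.

\begin{Th}[Proposition~\ref{prop:divV} and Theorem~\ref{th:gaudin}]
\label{th:intro-gaudin}
Suppose that a power $j>1$ of $p$ divides $e$ and $e'$. Then, in characteristic
$p$, the divergence of $V_{e,e'}$ is a linear combination of $p$-th powers of
words, and every term of its pentagon defect has degree at least $j$ in
$t_{34}$.
\end{Th}

The subspace in Theorem~\ref{th:intro-main} consists of the brackets of
$V_{j,q-j}$ with reductions of rational solutions. Taking a bracket removes the
$p$-th powers, both from the components and from the divergence. To show that
the brackets are new, we use the divided powers of the reduced coaction $\mu$.
They assemble into an automorphism $M_\lambda$ of the Lie algebra of special
derivations. It fixes divergence-free solutions of $(\mathrm{DS})$ and
reductions of divergence-free rational solutions, and it moves our brackets.

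Several ingredients are classical. The commuting operators in Section~4 are
Gaudin's Hamiltonians \cite{Gaudin}, and the derivations \eqref{eq:V} generate
Lax flows. The automorphism $M_\lambda$ is an algebraic form of the middle
convolution \cite{DR}, seen as a scalar shift through Harnad's duality
\cite{Harnad}. Proposition~\ref{prop:closure} adapts an argument of \cite{AT}
and is close to Felder's filtration \cite{Felder}. The constant term of the
formula in Proposition~\ref{prop:partial} is due to Kuno \cite{Kuno} and
Howarth--Ren \cite{HR}.

We stress what is not proved. We do not decide the Alekseev--Torossian
conjecture, or the equality $\dmr=\krv$, in characteristic zero. We also do not
exclude a proof by reduction modulo $p$ that uses further equations. Our result
shows that no finite level of the Kashiwara--Vergne tower is enough for such a
proof.

The paper is organized as follows. Section~2 treats special derivations and the
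behaviour of the relations $(\mathrm{KV}_k)$ under brackets. Section~3
introduces $M_\lambda$ and relates it to the pentagon defect. Section~4 proves
Theorem~\ref{th:intro-gaudin}. Section~5 proves Theorem~\ref{th:intro-main} and
its consequences.

\section{Special derivations and the Brunnian filtration}

Throughout, $R$ is a commutative ring and $\K$ is a field of characteristic
$p>0$. No completions are needed.

\subsection{Special derivations and divergence}
Let $A=R\langle x,y\rangle\supset L$, and write $x_0=x$, $x_1=y$. Let $A_+$ be
the span of the nonempty words and $|A|=A/[A,A]$ the space of cyclic words. The
Fox derivatives are defined by
\[
 f=\varepsilon(f)+x\,d_xf+y\,d_yf ,
\]
where $\varepsilon(f)$ is the constant term. We also write $d_i=d_{x_i}$.

A \emph{special derivation} is a pair $u=(u_0,u_1)=(a,b)\in A^2$ with
$[x,a]+[y,b]=0$. It acts on $A$ by $u(x_i)=[x_i,u_i]$, and it kills $x+y$. Put
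\[
 T_u=xa+yb=ax+by .
\]
The second equality says that $T_u$ is \emph{cyclically invariant}, that is,
fixed when the first letter of each word is moved to the end. The map
$u\mapsto T_u$ is a bijection from special derivations to cyclically invariant
elements of $A_+$. The bracket
\[
 \{u,v\}_i=u(v_i)-v(u_i)+[u_i,v_i]
\]
induces the commutator of derivations. Exchanging $x$ and $y$ in $T_u$ defines
an involution $\Theta$ of this Lie algebra, and its fixed points are the
symmetric pairs. The divergence is
\[
 \dv(u)=|x\,d_xa+y\,d_yb| .
\]

The following property is well known \cite{AT}. We include a proof because we
need it for components that are not Lie polynomials.

\begin{Lemma}\label{lem:cocycle}
If $u,v$ have components in $A_+$, then $\dv\{u,v\}=u(\dv v)-v(\dv u)$.
\end{Lemma}
\begin{proof}
Put $N(u)_{ik}=d_i(u(x_k))$. For $f\in A$ we have
$d_i(uf)=u(d_if)+\sum_kN(u)_{ik}\,d_kf$. Hence
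$N(\{u,v\})=uN(v)-vN(u)+[N(u),N(v)]$, and the trace of $N(u)$ in $|A|$ is a
cocycle. This trace equals $|u_0|+|u_1|-\dv(u)$, and each map $u\mapsto|u_i|$ is
a cocycle by the formula for the bracket.
\end{proof}

Let $L'=[L,L]$ and $L''=[L',L']$. We write $\bar d_if\in R[x,y]$ for the
commutative image of $d_if$.

\begin{Lemma}\label{lem:metab}
Let $R$ be a domain, and let $u=(a,b)\in\sder(R)$ have divergence zero. Then
$\bar d_ia=\bar d_ib=0$ for $i=0,1$, and no word $x^ry^s$ occurs in $a$ or $b$.
\end{Lemma}
\begin{proof}
Applying $d_x$ to $xa+yb=ax+by$ gives $a=(d_xa)x+(d_xb)y$. Passing to
commutative images in this identity, in $\dv(u)=0$, and in the Fox expansions of
$b$ and $a$, we obtain
\[
 x\bar d_xa+y\bar d_xb=x\bar d_xa+y\bar d_yb
 =x\bar d_xb+y\bar d_yb=x\bar d_xa+y\bar d_ya=0 .
\]
The first two give $\bar d_xb=\bar d_yb$. The third then gives
$(x+y)\bar d_yb=0$, and all four derivatives vanish.

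The module $L'/L''$ is spanned by the elements $\ad_x^{r-1}\ad_y^{s-1}[x,y]$.
The map $\bar d_y$ kills $L''$ and sends these elements to $\pm x^ry^{s-1}$. So
$a,b\in L''$. Elements of $L'$ contain no power of a single letter, so a product
of two of them contains no word $x^ry^s$.
\end{proof}

Over $\K$, let $\widetilde L\subset A$ be the span of the elements $f^{p^r}$,
where $f\in L$ is homogeneous and $r\ge0$. We use the standard identities
\cite[Ch.~V, \S7]{Jacobson}
\begin{equation}\label{eq:jacobson}
 (f+g)^p=f^p+g^p+(\text{a Lie polynomial in $f,g$}),
 \qquad D(f^p)=\ad_f^{p-1}(Df),
\end{equation}
valid in any $\K$-algebra and for any derivation $D$. They show that
$\widetilde L$ is the smallest subspace of $A$ that contains $x,y$ and is closed
under commutators and $p$-th powers. They also show that
$[\widetilde L,\widetilde L]\subset L$, and that a derivation preserving $L$
maps $\widetilde L$ into $L$.

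\subsection{The pentagon defect}
Rename $t_{14},t_{24},t_{34}$ as $x,y,c$. Let $A_3=R\langle x,y,c\rangle$, let
$L_3\subset A_3$ be the free Lie algebra, and let $(c)^m\subset A_3$ be the span
of the words with at least $m$ letters $c$. By Lazard elimination, $J$ is freely
generated by the iterated brackets of $c$ with $x$ and $y$. Hence
\[
 \Gamma_mJ=L_3\cap(c)^m .
\]
The mixed braid Lie algebra $\mathfrak{dk}_{2,2}$ is the semidirect product of
$L_3$ with $\mathbb L(t_{13},t_{23})$ \cite{Kuno}, the action being
\begin{equation}\label{eq:action}
 t_{13}:\ (x,y,c)\mapsto([x,c],\,0,\,[c,x]),\qquad
 t_{23}:\ (x,y,c)\mapsto(0,\,[y,c],\,[c,y]).
\end{equation}
It acts on $A_3$, with $t_{13},t_{23}$ acting as derivations and $L_3$ by left
multiplication. When an element of $A_3$ appears inside an operator, it stands
for left multiplication. Put $\hat x=t_{13}+x$ and $\hat y=t_{23}+y$.

For a Lie polynomial $b$, the pentagon defect of \cite{Ren} is
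\begin{multline*}
 \pt(b(t_{13},t_{23}))=b(t_{13},t_{23})+b(t_{14},t_{24}+t_{34})+b(t_{24},t_{34})\\
 -b(t_{14}+t_{24},t_{34})-b(t_{13}+t_{14},t_{23}+t_{24}).
\end{multline*}
It lies in $L_3$, so it is equal to the result of applying it to $1\in A_3$.
This gives a formula that makes sense for every special derivation $u=(a,b)$
with $b\in A_+$:
\begin{equation}\label{eq:P}
 P(u)=b(x,y+c)+b(y,c)-b(x+y,c)-b(\hat x,\hat y)(1).
\end{equation}
If $\varphi(x,y)=b(-x-y,y)$ is a Lie polynomial of degree $\ge2$, then $P(u)$ is
the usual pentagon defect of $\varphi(t_{12},t_{23})$, because
$t_{12}+t_{13}+t_{23}$ is central in $\mathfrak t_3$.

\begin{Lemma}\label{lem:tangential}
Over $\K$, let $f\in\widetilde L$. Then $f(t_{13},t_{23})$ is a derivation of
$A_3$. It sends $c$ to $[c,f(\hat x,\hat y)(1)]$, and it sends $x$ and $y$ to
elements of the form $[x,w_0]$ and $[y,w_1]$.
\end{Lemma}
\begin{proof}
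By \eqref{eq:jacobson}, the operators $D+w$, with $D$ a derivation and
$w\in A_3$, are closed under commutators and $p$-th powers, and $D+w\mapsto D$
respects both operations. Such an operator commutes with left multiplication by
$g$ exactly when $D(g)=[g,w]$.

Fix $g\in\{x,y,c\}$. By \eqref{eq:action} there are $w',w''$ such that
$t_{13}+w'$ and $t_{23}+w''$ commute with $g$; for $g=c$ these operators are
$\hat x,\hat y$. Then $f(t_{13}+w',t_{23}+w'')$ commutes with $g$. It has the
form $f(t_{13},t_{23})+w$, where $w$ is its value on $1$.
\end{proof}

\subsection{Brackets}
We show that $(\mathrm{KV}_k)$ is preserved by brackets, allowing one factor to
have components in $\widetilde L$.

\begin{Prop}\label{prop:closure}
Let $u\in\sder(\K)$ be homogeneous. Let $v$ be a homogeneous special derivation
of weight $\ge2$ whose components lie in $\widetilde L$ and vanish at $y=0$.
Then $\{u,v\}\in\sder(\K)$. If $P(u)$ and $P(v)$ lie in $(c)^{k+1}$, then
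$P(\{u,v\})\in\Gamma_{k+1}J$.
\end{Prop}
\begin{proof}
Both $u$ and $v$ preserve $L$, so the first assertion follows from the
properties of $\widetilde L$ listed above.

A triple $(w_0,w_1,w_2)$ in $A_3$ defines the derivation $x\mapsto[x,w_0]$,
$y\mapsto[y,w_1]$, $c\mapsto[c,w_2]$. As in \cite{AT}, a special derivation
$w=(a,b)$ gives the triples
\begin{align*}
 w^{1,2}&=(a(x,y),b(x,y),0),&
 w^{12,3}&=(a(x+y,c),a(x+y,c),b(x+y,c)),\\
 w^{2,3}&=(0,a(y,c),b(y,c)),&
 w^{1,23}&=(a(x,y+c),b(x,y+c),b(x,y+c)).
\end{align*}
Each of these four maps is a Lie homomorphism to the derivations of $A_3$. For
any special $w,w'$, the derivations $w^{12,3}$ and $w'^{1,2}$ commute. Indeed,
the first acts on $\K\langle x,y\rangle$ as an inner derivation by a polynomial
in $x+y$ and $c$, and the second kills $x+y$ and $c$. Likewise $w^{1,23}$ and
$w'^{2,3}$ commute. Hence
\[
 \mathsf l(w)=w^{12,3}+w^{1,2},\qquad \mathsf r(w)=w^{1,23}+w^{2,3}
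\]
are Lie homomorphisms.

The pair $t=(y,x)$ acts on $A$ as $[\,\cdot\,,x+y]$, so it commutes with every
special derivation. Thus $\mathsf r(w)$ commutes with $t^{2,3}=t_{23}$. Also
$\mathsf l(w)$ commutes with $t^{1,2}$ and with
$[\,\cdot\,,x+y+c]=t^{1,2}+t_{13}+t_{23}$. Therefore
\begin{equation}\label{eq:commute}
 [\mathsf r(w),t_{23}]=0,\qquad[\mathsf l(w),t_{13}+t_{23}]=0 .
\end{equation}
All these derivations preserve the ideal $(c)$. In the Lie algebra of such
derivations, those with image in $(c)^{k+2}$ form an ideal $\mathcal N$.

\emph{Step 1.} Let $w=(a,b)$ be $u$ or $v$, and put $g_w=b(t_{13},t_{23})$. We
claim that
\[
 \Delta=\mathsf r(w)-\mathsf l(w)-g_w\in\mathcal N .
\]
By Lemma~\ref{lem:tangential} and \eqref{eq:P}, $\Delta$ is given by a triple
$(w_0,w_1,P(w))$. It kills $x+y+c$, so $xw_0+yw_1+cP(w)$ is cyclically
invariant. Its components of degree $1,\dots,k+1$ in $c$ contain no word
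beginning with $c$, so they vanish. Thus $w_0$ and $w_1$ have no components of
degree $1,\dots,k+1$ in $c$.

Modulo $(c)$, the derivations $\mathsf r(w)$ and $\mathsf l(w)$ both reduce to
$w$, because $a$ vanishes at $y=0$, and $g_w$ reduces to zero. So $\Delta(x)$
and $\Delta(y)$ have no component of degree $0$ in $c$ either. Since
$\Delta(c)=[c,P(w)]\in(c)^{k+2}$, the claim follows.

\emph{Step 2.} Let $\mathfrak p=\{f(t_{13},t_{23}):f\in\widetilde L\}$. By
Step~1 and \eqref{eq:commute}, for $w=u,v$ the operator $\ad\mathsf r(w)$ kills
$t_{23}$ and sends $t_{13}+t_{23}$ to $[g_w,t_{13}+t_{23}]$ modulo $\mathcal N$.
By the Leibniz rule and \eqref{eq:jacobson}, it maps $\mathfrak p$ into
$\mathfrak p+\mathcal N$. Modulo $\mathcal N$ we obtain
\[
 \mathsf r(\{u,v\})-\mathsf l(\{u,v\})
 \equiv[\mathsf r(u),g_v]+[g_u,\mathsf r(v)]-[g_u,g_v]
 \equiv f(t_{13},t_{23})
\]
for some $f\in\widetilde L$. We may take $f$ homogeneous of the same weight
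$n\ge2$ as $\{u,v\}$.

\emph{Step 3.} Write $\{u,v\}=(a,b)$ and evaluate the last congruence on $c$. We
get $[c,Q]\in(c)^{k+2}$, where
\[
 Q=b(x,y+c)+b(y,c)-b(x+y,c)-f(\hat x,\hat y)(1).
\]
So the components of $Q$ of degree $\le k$ in $c$ commute with $c$, and are
multiples of $c^n$. The component of degree $0$ is $b-f$, hence $f=b$. Then
$Q=P(\{u,v\})$ is a Lie polynomial, and $c^n$ does not occur in it. Thus
$Q\in(c)^{k+1}$.
\end{proof}

\section{Divided powers of the reduced coaction}

\subsection{The automorphism \texorpdfstring{$M_\lambda$}{M}}
Define a product on $A_+$ by overlapping words in one letter:
\[
 (f x_i)\odot(x_kg)=\delta_{ik}\,f x_i g\qquad(f,g\in A).
\]
It is associative with unit $x+y$. Each word of length $\ge2$ is the
$\odot$-product of its consecutive two-letter subwords. Put $Z=(x+y)^2$. Since
$x_i\odot Z\odot x_k=x_ix_k$, the algebra $(A_+,\odot)$ is generated by $x$, $y$
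and $Z$.

Let $\lambda$ be a central variable. Let $M_\lambda$ replace each maximal run
$x_i^m$ in a word by $x_i(x_i+\lambda)^{m-1}$. This is a homomorphism for
$\odot$. It fixes $x$ and $y$ and sends $Z$ to $Z+\lambda(x+y)$. It preserves
the first letter of a word, and
\begin{equation}\label{eq:rec}
 M_\lambda(x_if)=x_i(1+\lambda d_i)M_\lambda f\qquad(f\in A_+).
\end{equation}
Write $M_\lambda=\sum_m\lambda^m\mu^{(m)}$. The operator $\mu^{(m)}$ is the sum
over all ways of choosing $m$ pairs of equal adjacent letters and contracting
them, by the rule $x_ix_i\mapsto x_i$. In particular $\mu=\mu^{(1)}$ is the
reduced coaction of \cite{Ren,HR}, and $m!\,\mu^{(m)}=\mu^m$.

\begin{Lemma}\label{lem:mu}
Let $u$ be a special derivation of weight $n\ge1$. Then $\mu(T_u)$ is obtained
from $\dv(u)$ by replacing each cyclic word by the sum of its $n$ rotations.
Moreover, every $\mu^{(m)}$ preserves cyclic invariance.
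\end{Lemma}
\begin{proof}
Let $\mu_r$ be the contraction in positions $r,r+1$, and let $\varrho$ move the
first letter to the end. Then $\varrho\mu_r=\mu_{r-1}\varrho$ for $r\ge2$. Since
$\varrho T_u=T_u$, we get
\[
 \mu(T_u)=\sum_{r=0}^{n-1}\varrho^{-r}\mu_1(T_u),
 \qquad \mu_1(T_u)=x\,d_xa+y\,d_yb .
\]
This proves the first assertion, and shows that $\mu$ preserves cyclic
invariance. So does $\mu^{(m)}=\mu^m/m!$ over $\Q$, and hence over $\Z$. Over
any ring the invariant elements are spanned by orbit sums of words, which are
defined over $\Z$.
\end{proof}

We can therefore define special derivations $u^{(m)}$ and
$u^\lambda=\sum_m\lambda^mu^{(m)}$ by
\[
 T_{u^\lambda}=M_\lambda T_u .
\]

\begin{Prop}\label{prop:auto}
For all special derivations $u,v$ one has
$\{u,v\}^\lambda=\{u^\lambda,v^\lambda\}$.
\end{Prop}
\begin{proof}
We have $u(x_i)=x_i\odot T_u-T_u\odot x_i$. So $u$ satisfies the Leibniz rule on
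the products $x_i\odot x_k$. Since $(ff')\odot(g'g)=f(f'\odot g')g$ for
$f',g'\in A_+$, it follows that $u$ is a derivation of $(A_+,\odot)$.

The maps $M_\lambda\circ u$ and $u^\lambda\circ M_\lambda$ agree on $x$ and $y$
by the formula just given, and both kill $Z$. Hence
$M_\lambda\circ u=u^\lambda\circ M_\lambda$. Finally, using
$T_u\odot T_v=\sum_iu_ix_iv_i$, one finds
\[
 T_{\{u,v\}}=u(T_v)-v(T_u)+T_u\odot T_v-T_v\odot T_u .
\]
Applying $M_\lambda$ gives the result.
\end{proof}

\subsection{Relation with the pentagon defect}
For $f\in A_3$ let $f|_\lambda\in A[\lambda]$ be the result of substituting
$\lambda$ for $c$. Define
\[
 \partial:A_3\longrightarrow A[\lambda],\qquad\partial f=(d_cf)|_\lambda .
\]
If $f$ has no constant term, then $\partial(fg)=\partial(f)\,g|_\lambda$. An
element $g\in I$ is a sum of Lie monomials of degree $\ge2$ containing $c$, so
$g|_\lambda=0$. Therefore
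\begin{equation}\label{eq:kills}
 \partial[I,I]=0,\qquad\partial(\Gamma_{m+1}J)\subset\lambda^mA[\lambda].
\end{equation}

\begin{Prop}\label{prop:partial}
Let $u=(a,b)\in\sder(R)$. Then
\begin{equation}\label{eq:partial}
 \partial P(u)=\frac{M_\lambda b-b}{\lambda}+(d_yb)(x,y+\lambda)
 +(d_yb)(y,\lambda)-(d_yb)(x+y,\lambda).
\end{equation}
If $R$ is a domain and $\dv(u)=0$, then
\begin{equation}\label{eq:key}
 M_\lambda(yb)-yb=\lambda\,y\,(1+\lambda d_y)\,\partial P(u).
\end{equation}
\end{Prop}
\begin{proof}
For $f\in A_3$ without constant term, put
$\pi(f)=((d_xf)|_\lambda,(d_yf)|_\lambda,(d_cf)|_\lambda)$. Suppose that
$\pi(f)=(f_x,f_y,f_c)$. The images of $t_{13}$ and $t_{23}$ vanish at
$c=\lambda$, so only their action on the first letter of $f$ contributes to
$\pi$. From \eqref{eq:action} we obtain
\begin{align*}
 \pi(\hat xf)&=\bigl((x+\lambda)f_x+yf_y,\ 0,\ x(f_c-f_x)\bigr),\\
 \pi(\hat yf)&=\bigl(0,\ xf_x+(y+\lambda)f_y,\ y(f_c-f_y)\bigr).
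\end{align*}
By \eqref{eq:rec} and induction on the length of a nonempty word $w$ in $x,y$,
\[
 \pi\bigl(w(\hat x,\hat y)(1)\bigr)
 =\Bigl(d_xM_\lambda w,\ d_yM_\lambda w,\ \frac{w-M_\lambda w}{\lambda}\Bigr).
\]
This gives the first term of \eqref{eq:partial}. The other three terms are the
images under $\partial$ of the first three terms of \eqref{eq:P}.

Now assume that $R$ is a domain and $\dv(u)=0$. The last two terms of
\eqref{eq:partial} have commuting arguments, so they vanish by
Lemma~\ref{lem:metab}. Put $\theta=(d_yb)(x,y+\lambda)$. Since $b$ is a Lie
polynomial without linear part,
\[
 b=b(x,y+\lambda)=x\,(d_xb)(x,y+\lambda)+(y+\lambda)\theta .
\]
Applying $d_y$ gives $(1+\lambda d_y)\theta=d_yb$. We now apply
$y(1+\lambda d_y)$ to $\lambda\,\partial P(u)=M_\lambda b-b+\lambda\theta$ and
use \eqref{eq:rec}. The terms $\lambda y\,d_yb$ cancel, and \eqref{eq:key}
follows.
\end{proof}

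\begin{Cor}\label{cor:inv}
Let $u\in\sder(R)$ have divergence zero, where $R$ is $\Z$ or a field.
\begin{enumerate}
 \item $u$ satisfies $(\mathrm{KV}_1)$.
 \item If $u$ satisfies $(\mathrm{KV}_m)$, then $u^{(r)}=0$ for $1\le r\le m$.
 \item If $u$ satisfies $(\mathrm{DS})$, then $u^\lambda=u$.
 \item If $R=\Z$, then $u^\lambda=u$.
\end{enumerate}
\end{Cor}
\begin{proof}
By Lemma~\ref{lem:mu}, $\mu(T_u)=0$. For $R=\Z$ this gives $\mu^{(m)}(T_u)=0$
for all $m\ge1$, which is (4).

The part of $M_\lambda T_u-T_u$ that begins with $y$ is $M_\lambda(yb)-yb$. So
\eqref{eq:key} shows that $\partial P(u)$ vanishes at $\lambda=0$. By
\eqref{eq:P}, $P(u)$ has no component of degree $0$ in $c$. On the part of $L_3$
of degree $1$ in $c$, the map $\partial$ sends
$\ad_{x_{i_1}}\cdots\ad_{x_{i_r}}(c)$ to $(-1)^rx_{i_r}\cdots x_{i_1}$, so it is
injective there. This proves (1).

Every word of $T_u$ contains $y$, and the same is then true of each
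$\mu^{(r)}(T_u)$. Being cyclically invariant, $\mu^{(r)}(T_u)$ vanishes as soon
as its part beginning with $y$ does. Thus (2) and (3) follow from
\eqref{eq:kills} and \eqref{eq:key}.
\end{proof}

\section{Gaudin derivations and their pentagon defect}

In this section we work over $\K$, and $q$ is a power of $p$.

\subsection{Definition and divergence}
Let $S(m,n)$ be the sum of all words with $m$ letters $x$ and $n$ letters $y$.
Put $s_i=S(q-i,i)$, so that
\[
 (x+\tau y)^q=\sum_{i=0}^q\tau^is_i .
\]
By \eqref{eq:jacobson}, every $s_i$ lies in $\widetilde L$.

\begin{Def}
For $0<e<e'<q$, the \emph{Gaudin derivation} $V_{e,e'}$ is the special
derivation with
\[
 T_{V_{e,e'}}=\sum_{e<i\le e'}S(q+1-i,i).
\]
\end{Def}

Since $S(q+1-i,i)=xs_i+ys_{i-1}$, its components are given by \eqref{eq:V}. They
lie in $\widetilde L$ and vanish at $y=0$. Exchanging $x$ and $y$ gives
\begin{equation}\label{eq:theta}
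 \Theta V_{e,e'}=V_{q-e',\,q-e}.
\end{equation}
In particular $V_{e,q-e}$ is symmetric.

\begin{Prop}\label{prop:divV}
If $p$ divides $e$ and $e'$, then $\dv(V_{e,e'})$ is a linear combination of
cyclic words of the form $|w^p|$. It is killed by every derivation of $A$.
\end{Prop}
\begin{proof}
From \eqref{eq:V} and $s_i=x\,d_xs_i+y\,d_ys_i$ we get
\[
 \dv(V_{e,e'})=|y\,d_ys_e|+\sum_{e<i<e'}|s_i|+|x\,d_xs_{e'}| .
\]
A cyclic word of length $q$ that is not a $p$-th power has $q$ distinct
rotations. If it has $i$ letters $y$, then $i$ of these rotations begin with $y$
and $q-i$ begin with $x$. Its coefficient above is therefore $e$, $q$, $q-e'$ or
$0$, and all of these vanish in $\K$. Finally,
$D|w^p|=p\,|w^{p-1}Dw|=0$ for every derivation $D$.
\end{proof}

\subsection{The pentagon defect}
Let $\partial_\tau^{(m)}$ be the Hasse derivative,
$\tau^n\mapsto\binom nm\tau^{n-m}$. We write $[\tau^n]f$ for the coefficient of
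$\tau^n$ in $f$.

\begin{Lemma}\label{lem:lucas}
Let $j$ be a power of $p$, let $e$ be a positive multiple of $j$, and let
$0\le m<j$. For every $f\in\K[[\tau]]$,
\[
 [\tau^{e-1}]\,(1-\tau)^m\partial_\tau^{(m)}f=[\tau^{e-1}]f .
\]
\end{Lemma}
\begin{proof}
Take $f=\tau^{e-1+r}$. The left side is zero unless $0\le r\le m$, and in that
case it equals $(-1)^{m-r}\binom mr\binom{e-1+r}{m}$. Since $(1+z)^j=1+z^j$ and
$m<j$, we have $\binom{e-1+r}{m}=\binom{r-1}{m}$ in $\K$. This is $0$ for
$1\le r\le m$, and it is $(-1)^m$ for $r=0$.
\end{proof}

\begin{Th}\label{th:gaudin}
Let $j$ be a power of $p$ that divides $e$ and $e'$. Then
$P(V_{e,e'})\in(c)^j$.
\end{Th}
\begin{proof}
Let $b=\sum_{e\le i<e'}s_i$. Each word of $b$ contains at least $e\ge j$ letters
$y$, so $b(y,c)$ and $b(x+y,c)$ lie in $(c)^j$. By \eqref{eq:P} it remains to
prove that
\begin{equation}\label{eq:goal}
 b(\hat x,\hat y)(1)\equiv b(x,y+c)\pmod{(c)^j}.
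\end{equation}
Consider the generating polynomials
\[
 W(\tau)=(\hat x+\tau\hat y)^q(1),\qquad G(\tau)=(x+\tau y+\tau c)^q,
\]
and let $W_m,G_m$ be their components of degree $m$ in $c$. We will express
$W_m$ through $G_m$.

\emph{Step 1: two commuting operators.} Let $\tau'$ be a second variable. Put
$D=t_{13}+\tau t_{23}$ and
\[
 \kappa=\frac{\tau(\tau'-1)}{\tau'-\tau},
 \qquad\text{so that}\qquad
 1-\kappa=\frac{\tau'(1-\tau)}{\tau'-\tau}.
\]
On $A_3\otimes\K(\tau,\tau')$ consider the Gaudin Hamiltonians
\[
 H=D+\kappa c,\qquad H'=x+\tau'y+(1-\kappa)c .
\]
By \eqref{eq:action}, $[H,H']$ is left multiplication by
\begin{multline*}
 [x+\tau\tau'y,\,c]+(1-\kappa)[c,\,x+\tau y]+\kappa[c,\,x+\tau'y]\\
 =\bigl(\tau-\tau\tau'+\kappa(\tau'-\tau)\bigr)[c,y]=0 .
\end{multline*}
As $q$ is a power of $p$, we get $(H+H')^q=H^q+H'^q$. Applying this to $1$ gives
\begin{equation}\label{eq:frob}
 (D+x+\tau'y+c)^q(1)=(D+\kappa c)^q(1)+\bigl(x+\tau'y+(1-\kappa)c\bigr)^q .
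\end{equation}

\emph{Step 2: a residue.} Regard the terms of \eqref{eq:frob} as rational
functions of $\tau'$ over $\K(\tau)$. Multiply by
\[
 \omega=\frac{(1-\tau)\,d\tau'}{(\tau'-\tau)(1-\tau')}
\]
and take the residue at $\tau'=\tau$.

The left side is a polynomial in $\tau'$, so it gives
$(\hat x+\tau\hat y+c)^q(1)$. Since $\hat x$ and $\hat y$ commute with $c$, this
is $W(\tau)+c^q$.

The first term on the right is a polynomial in $\kappa$ without constant term,
because $D(1)=0$. For $r\ge1$ the form $\kappa^r\omega$ is regular at $\tau'=1$
and at $\tau'=\infty$. Its only pole is $\tau'=\tau$, so its residue there is
zero.

The component of degree $m$ in $c$ of the last term is
$\bigl(\frac{1-\tau}{\tau'-\tau}\bigr)^mG_m(\tau')$. Hence, for $m<q$,
\[
 W_m(\tau)=(1-\tau)^{m+1}\operatorname*{Res}_{\tau'=\tau}
 \frac{G_m(\tau')\,d\tau'}{(1-\tau')(\tau'-\tau)^{m+1}} .
\]
Equivalently,
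\begin{equation}\label{eq:WG}
 \frac{W_m(\tau)}{1-\tau}
 =(1-\tau)^m\,\partial_\tau^{(m)}\Bigl(\frac{G_m(\tau)}{1-\tau}\Bigr).
\end{equation}

\emph{Step 3: coefficients.} Let $m<j$, and expand \eqref{eq:WG} as a power
series in $\tau$. Lemma~\ref{lem:lucas} gives
\[
 \sum_{i<e}[\tau^i]W_m=\sum_{i<e}[\tau^i]G_m ,
\]
and the same identity with $e'$ in place of $e$. The difference of the two
identities is the component of degree $m$ of \eqref{eq:goal}.
\end{proof}

\subsection{The action of \texorpdfstring{$M_\lambda$}{M}}
For a special derivation $u=(a,b)$ put
\[
 \iota(u)=b-a .
\]

\begin{Prop}\label{prop:variation}
Let $j$ and $q>3j$ be powers of $p$, and let $V=V_{j,q-j}$. Then
\[
 \iota(V^{(j)})=x^{q-j}-S(q-2j,j)+S(j,q-2j)-y^{q-j}.
\]
\end{Prop}
\begin{proof}
Let $m,n\ge1$, and fix a word with $m'$ letters $x$ and $n'$ letters $y$. There
are $\binom{m-1}{m'-1}\binom{n-1}{n'-1}$ ways to expand its letters into
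nonempty runs so as to obtain a word of $S(m,n)$. Hence
\[
 M_\lambda S(m,n)=\sum_{m',n'\ge1}\binom{m-1}{m'-1}\binom{n-1}{n'-1}
 \lambda^{m+n-m'-n'}S(m',n').
\]
Encode $T_u=S(m,n)$ by the commutative monomial $F=X^{m-1}Y^{n-1}$, and extend
linearly. Then $M_\lambda$ becomes the substitution
$F\mapsto F(X+\lambda,Y+\lambda)$.

For $T_u=S(m,n)$ we have $\iota(u)=S(m,n-1)-S(m-1,n)$. So in general $\iota(u)$
is the image of $(X-Y)F$ under the linear map $X^rY^s\mapsto S(r,s)$. For $V$,
\[
 (X-Y)F=(X-Y)\sum_{j<i\le q-j}X^{q-i}Y^{i-1}=X^{q-j}Y^j-X^jY^{q-j}.
\]
Thus $\iota(V^\lambda)$ is the image of
\[
 (X^j+\lambda^j)^{q/j-1}(Y^j+\lambda^j)-(X^j+\lambda^j)(Y^j+\lambda^j)^{q/j-1}.
\]
Since $q/j-1=-1$ in $\K$, the coefficient of $\lambda^j$ is
$X^{q-j}-X^{q-2j}Y^j+X^jY^{q-2j}-Y^{q-j}$.
\end{proof}

\section{Solutions modulo \texorpdfstring{$p$}{p} outside the double shuffle Lie algebra}

\subsection{Leading terms of the Ihara bracket}
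For $f\in A$ let $D_f$ be the derivation with $D_f(x)=0$ and $D_f(y)=[y,f]$. The
Ihara bracket is
\[
 \{f,g\}_I=D_fg-D_gf+[f,g].
\]
A special derivation $u=(a,b)$ acts as $D_{\iota(u)}+[\,\cdot\,,a]$.
Substituting this in the definition of $\{u,v\}$ gives
\begin{equation}\label{eq:ihara}
 \iota\{u,v\}=\{\iota(u),\iota(v)\}_I .
\end{equation}
The powers of $x$ and of $y$ are central for the Ihara bracket.

Let $f\ne0$ be homogeneous, and suppose that no power of $x$ occurs in it. Write
$f=\sum_mx^mf_m$ with $f_m\in yA$. Let $\ell(f)$ be the largest $m$ with
$f_m\ne0$, and put $\mathrm{top}(f)=f_{\ell(f)}$.

\begin{Lemma}\label{lem:top}
Let $f,g$ be as above, with $\ell(f),\ell(g)\ge1$. Then
\[
 \{f,g\}_I=x^{\ell(f)+\ell(g)}\,[\mathrm{top}(g),\mathrm{top}(f)]+\cdots,
\]
where the omitted words begin with fewer than $\ell(f)+\ell(g)$ letters $x$.
\end{Lemma}
\begin{proof}
We have $D_f(x^myh)=x^myfh-x^mfyh+x^myD_f(h)$. Only the middle term lengthens
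the initial run of $x$, and it does so by at most $\ell(f)$. So $D_fg$
contributes $-x^{\ell(f)+\ell(g)}\mathrm{top}(f)\mathrm{top}(g)$, and $D_gf$ is
treated in the same way. The words of $[f,g]$ begin with at most
$\max(\ell(f),\ell(g))$ letters $x$.
\end{proof}

\begin{Lemma}\label{lem:nonzero}
Let $u\in\sder(\K)$ be nonzero, homogeneous and of divergence zero. Let $g$ be
as above, with $\ell(g)\ge1$ and $\mathrm{top}(g)=\pm y^j$. Then
$\{\iota(u),g\}_I$ contains a word in which both letters occur.
\end{Lemma}
\begin{proof}
Write $u=(a,b)$ and $f=b-a$. If $f=0$, then $a$ commutes with $x+y$, so it is a
polynomial in $x+y$. As its commutative image is zero, $a=b=0$, a contradiction.

So $f$ is a nonzero Lie polynomial of degree $\ge2$. Its lexicographically
smallest word is a Lyndon word \cite[Theorem~5.1]{Reutenauer}, which begins with
$x$. Thus $\ell(f)\ge1$. By Lemma~\ref{lem:metab}, every word of
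$h=\mathrm{top}(f)$ contains $x$.

Let $r$ be the length of the longest initial run of $y$ in a word of $h$. Then
$y^jh$ contains a word that begins with $y^{j+r}$, and $hy^j$ does not. Hence
$[y^j,h]$ is a nonzero element of $yA$, and Lemma~\ref{lem:top} gives the
result.
\end{proof}

\subsection{The main theorem}
For each weight $n$, the group $\kk_k(\Z)_n$ is the kernel of a homomorphism of
finitely generated free abelian groups. Its image $\bar\kk_{k,n}$ in
$\kk_k(\F_p)_n$ therefore has dimension $\dim\kk_k(\Q)_n$. The same holds for
the image $\bar\kk^\sym_{k,n}$ of $\kk^\sym_k(\Z)_n$.

\begin{Th}\label{th:main}
Let $j>1$ and $q>3j$ be powers of $p$, let $1\le k<j$, and put $V=V_{j,q-j}$.
For every $n$, the formula $u\mapsto\{u,V\}$ defines an injective linear map
\[
 \bar\kk_{k,n}\lhook\joinrel\longrightarrow\kk_k(\F_p)_{n+q},
\]
which sends $\bar\kk^\sym_{k,n}$ into $\kk_k^\sym(\F_p)$. No nonzero element of
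its image satisfies $(\mathrm{DS})$ or $(\mathrm{KV}_j)$, or is the reduction of
an integral element of $\krv(\Q)$.
\end{Th}
\begin{proof}
Let $0\ne u\in\bar\kk_{k,n}$ and put $w=\{u,V\}$. By Theorem~\ref{th:gaudin},
$P(V)\in(c)^{k+1}$. So Proposition~\ref{prop:closure} shows that
$w\in\sder(\F_p)$ and that $w$ satisfies $(\mathrm{KV}_k)$. By
Lemma~\ref{lem:cocycle} and Proposition~\ref{prop:divV},
\[
 \dv(w)=u(\dv V)-V(\dv u)=0 .
\]
Thus $w\in\kk_k(\F_p)$. If $u$ is symmetric, so is $w$, by \eqref{eq:theta}.

By Corollary~\ref{cor:inv}(4) we have $u^\lambda=u$. Proposition~\ref{prop:auto}
then gives $w^{(j)}=\{u,V^{(j)}\}$. Using \eqref{eq:ihara} and
Proposition~\ref{prop:variation}, and dropping the central terms, we obtain
\[
 \iota(w^{(j)})=\{\iota(u),g\}_I,\qquad g=S(j,q-2j)-S(q-2j,j).
\]
Since $q-2j>j$, we have $\ell(g)=q-2j$ and $\mathrm{top}(g)=-y^j$. By
Lemma~\ref{lem:nonzero},
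\begin{equation}\label{eq:mixed}
 \iota(w^{(j)})\ \text{contains a word in which both letters occur.}
\end{equation}
In particular $w\ne0$, so the map is injective. Since $w^{(j)}\ne0$, parts (2)
and (3) of Corollary~\ref{cor:inv} show that $w$ satisfies neither
$(\mathrm{KV}_j)$ nor $(\mathrm{DS})$.

Finally, let $v$ be an integral element of $\krv(\Q)$ of weight $n+q$. By
Lemma~\ref{lem:mu}, $\mu(T_v)$ lies in the $\Q$-span of the powers of $x$, $y$
and $x+y$. This span is stable under $\mu$, since $\mu(z^m)=(m-1)z^{m-1}$ for
each of the three elements $z$. So it contains $\mu^{(j)}(T_v)$, and
$\iota(v^{(j)})$ is a combination of a power of $x$ and a power of $y$. By
\eqref{eq:mixed}, $w$ is not the reduction of $v$.
\end{proof}

\subsection{Consequences}\label{sec:cons}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
By \cite{AT}, the map
\[
 \sd:\varphi\longmapsto\bigl(\varphi(-x-y,x),\varphi(-x-y,y)\bigr)
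\]
embeds $\grt$ as a Lie subalgebra of $\krv^\sym(\Q)$, and $P(\sd\,\varphi)=0$.
Special derivations kill $|f(x+y)-f(x)-f(y)|$. So by Lemma~\ref{lem:cocycle},
$\sd$ maps $[\grt,\grt]$ into $\kk_k^\sym(\Q)$ for every $k$. Since $\grt$ is
free on generators of weights $3,5,7,\dots$, we get
\begin{equation}\label{eq:lower}
 \dim\kk_k^\sym(\Q)_n\ge d_n-1,\qquad
 \kk_k^\sym(\Q)_n\ne0\ \text{ for $n=8$ and for $n\ge10$.}
\end{equation}

Part (1) follows from \eqref{eq:lower} and Theorem~\ref{th:main}, because the
pentagon equation implies $(\mathrm{DS})$. Part (3) follows in the same way,
with $k=j-1$.

The image of $\bar\kk_{k,n-q}$ meets $\bar\kk_{k,n}$ only in zero. This gives
the first inequality of (2), and also its symmetric version. The second
inequality then follows from \eqref{eq:lower} and $d_n\sim\rho^n/n$.

For (4), let $V'=V_{j,2j}$ and let $0\ne u\in\bar\kk^\sym_{k,n}$. The first
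paragraph of the proof of Theorem~\ref{th:main} applies to $V'$ and shows that
$w=\{u,V'\}$ lies in $\kk_k(\F_p)$. By \eqref{eq:V}, \eqref{eq:theta} and
\eqref{eq:ihara},
\[
 \iota(w-\Theta w)=\{\iota(u),g\}_I,\qquad g=s_j-s_{2j}-s_{q-2j}+s_{q-j}.
\]
Since $q>3j$, we have $\ell(g)=q-j$ and $\mathrm{top}(g)=y^j$.
Lemma~\ref{lem:nonzero} gives $w\ne\Theta w$.
\end{proof}

\begin{Cor}\label{cor:torsion}
Let $q$ be the least power of $p$ greater than $3p$. For $n\ge q+3$, the
cokernel of
\[
 \dv:\sder(\Z)_n\longrightarrow\bigl|\Z\langle x,y\rangle\bigr|_n
\]
contains a subgroup isomorphic to $(\Z/p)^r$ with $r\ge d_{n-q}-1$.
\end{Cor}
\begin{proof}
Over $\Z$, the map $(a,b)\mapsto[x,a]+[y,b]$ sends $L_n\oplus L_n$ onto the free
abelian group $L_{n+1}$. Hence $\sder(\F_p)_n=\sder(\Z)_n\otimes\F_p$. For a
homomorphism of finitely generated free abelian groups, the dimension of the
kernel modulo $p$ exceeds the rank of the kernel by the dimension of the
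$p$-torsion of the cokernel. By Corollary~\ref{cor:inv}(1), the kernel of $\dv$
over a field is $\kk_1$. The result now follows from
Corollary~\ref{cor:intro}(2), with $j=p$ and $k=1$, and from \eqref{eq:lower}.
\end{proof}

\begin{Rem}
The solutions in Theorem~\ref{th:main} are detected by the equation
$u^{(j)}=0$. In characteristic zero all the equations $u^{(m)}=0$ follow from
$\dv(u)=0$, by dividing by $m!$. The theorem shows that no finite set of them
implies the others over $\F_p$, even together with any one of the relations
$(\mathrm{KV}_k)$. We do not know whether the divergence-free elements of
$\sder(\F_p)$ that satisfy the whole system $u^\lambda=u$ all satisfy the
pentagon equation. A positive answer for $p=2$, combined with the dimension
count in \cite{ES}, would prove the Alekseev--Torossian conjecture.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AT} A.~Alekseev and C.~Torossian, \emph{The Kashiwara--Vergne
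conjecture and Drinfeld's associators}, Ann. of Math. (2) \textbf{175} (2012),
415--463.

\bibitem{Brown} F.~Brown, \emph{Mixed Tate motives over $\Z$}, Ann. of Math. (2)
\textbf{175} (2012), 949--976.

\bibitem{DR} M.~Dettweiler and S.~Reiter, \emph{Middle convolution of Fuchsian
systems and the construction of rigid differential systems}, J. Algebra
\textbf{318} (2007), 1--24.

\bibitem{Drinfeld} V.~G.~Drinfeld, \emph{On quasitriangular quasi-Hopf algebras
and a group closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$}, Leningrad
Math. J. \textbf{2} (1991), 829--860.

\bibitem{EF} B.~Enriquez and H.~Furusho, \emph{Double shuffle Lie algebra and
special derivations}, arXiv:2505.02265.

\bibitem{ES} B.~Enriquez and L.~Schneps, \emph{A simplified version of OpenAI's
proof of the Deligne--Drinfeld conjecture}, arXiv:2612.14051.

\bibitem{Felder} M.~Felder, \emph{Internally connected graphs and the
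Kashiwara--Vergne Lie algebra}, Lett. Math. Phys. \textbf{108} (2018),
1407--1441.

\bibitem{Furusho} H.~Furusho, \emph{Double shuffle relation for associators},
Ann. of Math. (2) \textbf{174} (2011), 341--360.

\bibitem{Gaudin} M.~Gaudin, \emph{Diagonalisation d'une classe d'hamiltoniens de
spin}, J. Physique \textbf{37} (1976), 1087--1098.

\bibitem{Harnad} J.~Harnad, \emph{Dual isomonodromic deformations and moment
maps to loop algebras}, Comm. Math. Phys. \textbf{166} (1994), 337--365.

\bibitem{Hirose} M.~Hirose, \emph{Confluence relations, Hoffman basis over
$\Z_{(2)}$, and the Deligne--Drinfeld conjecture}, arXiv:2610.23719.

\bibitem{HR} M.~Howarth and M.~Ren, \emph{Polylogarithmic characterizations of
the reduced coaction Lie algebra and the double shuffle Lie algebra, and their
relation to the Kashiwara--Vergne Lie algebra}, arXiv:2509.20275.

\bibitem{Jacobson} N.~Jacobson, \emph{Lie algebras}, Interscience, New York,
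1962.

\bibitem{KM} H.~Kawamura and T.~Maesaka, \emph{Kashiwara--Vergne relation for
multiple zeta values}, arXiv:2611.37319.

\bibitem{Kuno} Y.~Kuno, \emph{Emergent version of Drinfeld's associator
equations}, with an appendix by D.~Bar-Natan, arXiv:2504.02549.

\bibitem{NW} F.~Naef and T.~Willwacher, \emph{Numerical computation of
linearized KV and the Deligne--Drinfeld and Broadhurst--Kreimer conjectures},
arXiv:2508.08081.

\bibitem{OAI} OpenAI, \emph{The Deligne--Drinfeld conjecture}, preprint, 2026,
\texttt{github.com/openai/math}.

\bibitem{Racinet} G.~Racinet, \emph{Doubles m\'elanges des polylogarithmes
multiples aux racines de l'unit\'e}, Publ. Math. Inst. Hautes \'Etudes Sci.
\textbf{95} (2002), 185--231.

\bibitem{Ren} M.~Ren, \emph{Brunnian braids and the inclusion from double
shuffle Lie algebra to Kashiwara--Vergne Lie algebra}, arXiv:2605.20844.

\bibitem{Reutenauer} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University
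Press, 1993.

\bibitem{Schneps} L.~Schneps, \emph{The double shuffle Lie algebra injects into
the Kashiwara--Vergne Lie algebra}, arXiv:2504.14293.

\bibitem{Willwacher} T.~Willwacher, \emph{The Deligne--Drinfeld conjecture after
OpenAI}, arXiv:2610.15592.

\end{thebibliography}

\end{document}
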